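\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\pagestyle{plain}

\title{Schubert polynomials, raised diagrams, and the largest support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We settle a problem of P.~L.~Guo and Z.~Lin \cite{GL} on how many monomials a \emph{Schubert polynomial} can have. These polynomials, due to A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS}, are indexed by $w\in S_n$. The longest permutation is assigned $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, and the others are determined by
\[\mathfrak S_w=\partial_i\mathfrak S_{ws_i}\quad\text{whenever } w(i)<w(i+1),\]
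where $\partial_if=(f-s_if)/(x_i-x_{i+1})$. Using the operator $f\mapsto\partial_i((1-x_{i+1})f)$ in place of $\partial_i$ gives the \emph{Grothendieck polynomials} $\mathfrak G_w$.

The {\bf support} of a polynomial is the set of exponent vectors of its monomials. Let $\theta_w:=\#\supp\mathfrak S_w$ and $\widetilde\theta_w:=\#\supp\mathfrak G_w$, and put
\[\beta(n):=\max_{w\in S_n}\theta_w,\qquad \widetilde\beta(n):=\max_{w\in S_n}\widetilde\theta_w.\]
Guo and Lin asked how $\beta(n)$ grows, in analogy with R.~P.~Stanley's question \cite{Stanley} about the largest value of $\mathfrak S_w(1,\ldots,1)$. Both maxima are at most $n!$. The best lower bounds we know of are those of J.~C.-A.~Chou and L.~Setiabrata \cite{CS}. They are roughly $n!/4^n$ for $\beta(n)$ and $n!/e^{\sqrt{2n}\ln n}$ for $\widetilde\beta(n)$, and they show that $\ln\beta(n)\sim n\ln n$. We find an asymptotic formula for each maximum. Let
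\[b_*:=1-\frac1{2\sqrt e}=0.6967\ldots.\]

\begin{theorem}[The largest support]
\label{theorem:main}
As $n\to\infty$,
\[\beta(n)\sim \frac{6\,b_*}{\sqrt{2\pi}}\cdot\frac{n!}{n^{3/2}}
\qquad\text{and}\qquad \widetilde\beta(n)\sim b_*\cdot n!.\]
\end{theorem}

Thus one Grothendieck polynomial can contain about $69.67\%$ of the divisors of $x_1^{n-1}\cdots x_{n-1}$, and asymptotically no more. The same proportion holds for Schubert polynomials and the divisors of middle degree.

Our argument shares a feature with A.~Weigandt's proof \cite{Weigandt} that $\mathfrak S_w(1,\ldots,1)$ exceeds the number of $132$-patterns in $w$. Her idea is that the rank function of $w$ measures how far each box of the Rothe diagram can rise, and that raising the boxes produces new terms of $\mathfrak S_w$. She follows one chain from the lowest position to the highest. The idea was developed further in \cite{Gao,MST,GL}. We construct permutations whose boxes have so much room that raising them reaches almost every exponent vector not excluded by a single local obstruction. To decide which vectors are reached we use a theorem of A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier \cite{FMS}.

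A permutation is {\bf layered} if it is a direct sum of decreasing permutations. G.~Merzon and E.~Smirnov \cite{MeS} conjectured that layered permutations maximize $\mathfrak S_w(1,\ldots,1)$. This was disproved by D.~Anderson, G.~Panova and L.~Petrov \cite{APP}. The corresponding conjecture for $\theta_w$ was raised in \cite{GL}, and the examples in \cite{CS} are layered. It fails for every large $n$.

\begin{corollary}
\label{cor:layered}
If $n$ is sufficiently large and $w\in S_n$ is layered, then $\theta_w<0.95\,\beta(n)$.
\end{corollary}

\begin{proof}
Divide the bound in Lemma~\ref{lemma:layered} by the formula in Theorem~\ref{theorem:main}. The quotient tends to $b_*(1-\ln b_*)=0.948\ldots$.
\end{proof}

\section{Background on Diagrams and Supports}
\label{section:background}

Write $[t]=\{1,\ldots,t\}$. For a vector $\alpha$ and a set $S$, let $\alpha(S)=\sum_{i\in S}\alpha_i$, and let $|\alpha|$ be the sum of all entries. Put $y_+=\max(y,0)$. Intervals of rows are intervals of integers.

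We index the columns of the {\bf Rothe diagram} of $w\in S_n$ by positions. The $j$th of them, which is column $w(j)$ in the usual picture, has its boxes in the rows
\[D_j:=\{i<j: w(i)>w(j)\}.\]
The {\bf length} of $w$ is $\ell(w)=\sum_j\#D_j$. The {\bf rank function} $r_w(t,q)=\#\{i\le t:w(i)\le q\}$ counts the free rows of a column:
\begin{equation}
\label{eqn:room}
r_w(t,w(j))=t-\#(D_j\cap[t])\qquad(0\le t<j).
\end{equation}
To {\bf raise} $D_j$ is to move each box $h\in D_j$ to a row in $[h]$, with distinct boxes going to distinct rows. If every box is pushed as high as possible, the box in row $h$ rises by $r_w(h,w(j))$. Weigandt showed that these distances add up to the number of $132$-patterns of $w$ \cite{Weigandt}.

The raisings of $D_j$ are the bases of the transversal matroid of the sets $[h]$, $h\in D_j$. Let $\rk_j$ be its rank function. These sets are nested, so Hall's theorem gives
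\begin{equation}
\label{eqn:hall}
\rk_j(S)=\min_{0\le t<j}\bigl(\#(S\cap[t])+\#(D_j\cap(t,j))\bigr).
\end{equation}
The following description by inequalities was conjectured by C.~Monical, N.~Tokcan and A.~Yong \cite{MTY}.

\begin{theorem}[\cite{FMS}]
\label{theorem:fms}
For $\alpha\in\mathbb Z_{\ge0}^n$ the following are equivalent.
\begin{enumerate}[label=(\Roman*)]
\item $\alpha\in\supp\mathfrak S_w$.
\item The columns $D_j$ can be raised so that row $i$ holds $\alpha_i$ boxes for every $i$.
\item $|\alpha|=\ell(w)$, and $\alpha(S)\le\sum_j\rk_j(S)$ for all $S\subseteq[n]$.
\end{enumerate}
\end{theorem}

We will use (III) in two forms. The {\bf slack} of $\alpha$ in row $i$ is $\pi_i:=n-i-\alpha_i$. Define
\begin{equation}
\label{eqn:Y}
Y_j(S):=\max_{0\le t<j}\bigl(\#(S\cap(t,j))-\#(D_j\cap(t,j))\bigr),
\qquad W(S):=\sum_{j=1}^nY_j(S).
\end{equation}
By (\ref{eqn:hall}), $Y_j(S)=\#(S\cap[j-1])-\rk_j(S)$. This is the number of rows of $S\cap[j-1]$ that column $j$ must leave empty. Since $\sum_j\#(S\cap[j-1])=\sum_{i\in S}(n-i)$, the inequality in (III) says
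\begin{equation}
\label{eqn:first}
W(S)\le\pi(S).
\end{equation}
Now let $U=[n]\setminus S$ and suppose $|\alpha|=\ell(w)$. Subtracting the inequality in (III) from this equation, and using (\ref{eqn:room}) and (\ref{eqn:hall}), shows that (\ref{eqn:first}) is equivalent to
\begin{equation}
\label{eqn:second}
\alpha(U)\ge\sum_{j=1}^n\max_{0\le t<j}\bigl(\#(U\cap[t])-r_w(t,w(j))\bigr).
\end{equation}

For Grothendieck polynomials we use pipe dreams. A {\bf pipe dream} is a set $\mathcal P\subseteq\{(i,j)\in\mathbb Z_{>0}^2:i+j\le n\}$, and its {\bf weight} records the sizes of its rows. Read the rows from top to bottom, each from right to left, and write the letter $s_{i+j-1}$ for $(i,j)\in\mathcal P$. Starting from the identity, let each letter $s_k$ exchange the entries in positions $k$ and $k+1$ if they are increasing, and do nothing otherwise. The result is the {\bf Demazure product} of $\mathcal P$. It is monotone in Bruhat order under inclusion of pipe dreams.

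\begin{theorem}[\cite{FK,KM}]
\label{theorem:pipes}
The support of $\mathfrak G_w$ is the set of weights of pipe dreams with Demazure product $w$. Those with exactly $\ell(w)$ elements give the support of $\mathfrak S_w$.
\end{theorem}

Deleting the letters that do nothing shows that every $\alpha\in\supp\mathfrak G_w$ is entrywise at least some element of $\supp\mathfrak S_w$.

Finally, we need to count the points of a given degree in a box. Let $\mathcal B_n=\prod_{i=1}^n[0,n-i]$, a set of $n!$ integer points. Call a product of nonempty integer intervals $\prod_iI_i\subseteq\mathcal B_n$ {\bf large} if $\#I_i\ge n-i-1$ for all but at most one $i$.

\begin{lemma}
\label{lemma:llt}
Let $\alpha$ be uniformly random in a large box. Then $6(|\alpha|-\mathbb E|\alpha|)/n^{3/2}$ tends in distribution to a standard normal variable, and
\[\max_\ell\ \mathbb P(|\alpha|=\ell)=\Bigl(\frac6{\sqrt{2\pi}}+o(1)\Bigr)n^{-3/2},\]
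uniformly over large boxes.
\end{lemma}

\begin{proof}
Take any sequence of large boxes. The entries of $\alpha$ are independent and bounded by $n$, and the variance of $|\alpha|$ is $(1+o(1))n^3/36$. So Lyapunov's theorem gives the first statement. The law of $|\alpha|$ is a convolution of uniform laws on intervals, hence is log-concave with no internal zeros. For such laws, a central limit theorem with variance tending to infinity implies the uniform local limit theorem \cite{Bender}. This gives the second statement.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}: Upper Bounds}
\label{section:upper}

Let $Z(w)$ be the set of positions $i$ such that $w(j)>w(i)$ for some $j>i$. Each such position removes one possible value of $\alpha_i$. On the other hand, a large support forces $Z(w)$ to be large. Part (I) of the next lemma also follows from \cite{MSS}, and part (II) is the counting argument behind the Gale--Ryser inequalities.

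\begin{lemma}
\label{lemma:necessary}
Let $\alpha\in\supp\mathfrak G_w$.
\begin{enumerate}[label=(\Roman*)]
\item If $i\in Z(w)$, then $\alpha_i\le n-i-1$.
\item For every $k\in[n]$,
\[\sum_{i=1}^n\bigl(\min(n-i,k)-\min(\alpha_i,k)\bigr)\le k\cdot\#Z(w).\]
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent(I) If row $i$ of a pipe dream is full, its letters $s_{n-1},\ldots,s_i$ bring the largest entry of positions $i,\ldots,n$ to position $i$. Later letters only affect positions after $i$. Hence $i\notin Z(w)$.

\noindent(II) The left side decreases as $\alpha$ increases, so we may assume $\alpha\in\supp\mathfrak S_w$. If $i\notin Z(w)$, then $i\in D_j$ for all $j>i$. So the last $k$ columns contain at least $\sum_{i\notin Z(w)}\min(n-i,k)$ boxes. After the columns are raised to weight $\alpha$, row $i$ holds at most $\min(\alpha_i,k)$ of these boxes. The inequality follows.
\end{proof}

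\begin{lemma}
\label{lemma:dichotomy}
For each $\varepsilon>0$ there is $c>0$ such that, for large $n$, every $w\in S_n$ satisfies $\widetilde\theta_w\le n!\,e^{-cn}$ or $\#Z(w)\ge(1-b_*-\varepsilon)n$.
\end{lemma}

\begin{proof}
Let $k=\lfloor n/\sqrt e\rfloor$ and let $\alpha$ be uniform in $\mathcal B_n$. With $d=n-i$, the $i$th summand in Lemma~\ref{lemma:necessary}(II) has mean $d/2$ if $d\le k$, and mean $k^2/(2d)+O(1)$ if $d>k$. So the sum has mean
\[\frac{k^2}4+\frac{k^2}2\ln\frac nk+O(n)=\frac{k^2}2+O(n)=(1-b_*)nk+O(n).\]
Its $n$ terms are independent and lie in $[0,n]$. If $\#Z(w)<(1-b_*-\varepsilon)n$, then every vector in $\supp\mathfrak G_w$ makes the sum fall short of its mean by $\varepsilon nk-O(n)$. By Hoeffding's inequality this has probability at most $e^{-cn}$.
\end{proof}

\begin{proposition}
\label{prop:upper}
We have $\widetilde\beta(n)\le(b_*+o(1))\,n!$ and $\beta(n)\le(6b_*/\sqrt{2\pi}+o(1))\,n!/n^{3/2}$.
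\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. By Lemma~\ref{lemma:dichotomy}, we may assume $\#Z(w)\ge(1-b_*-\varepsilon)n$. By Lemma~\ref{lemma:necessary}(I), $\supp\mathfrak G_w$ lies in a large box of size
\[n!\prod_{i\in Z(w)}\frac{n-i}{n-i+1}\ \le\ n!\prod_{i=1}^{\#Z(w)}\frac{n-i}{n-i+1}\ =\ n!\,\frac{n-\#Z(w)}n\ \le\ (b_*+\varepsilon)\,n!.\]
This proves the first bound. Since $\mathfrak S_w$ is homogeneous, Lemma~\ref{lemma:llt} gives the second.
\end{proof}

\begin{lemma}
\label{lemma:layered}
Uniformly over layered $w\in S_n$,
\[\theta_w\le\Bigl(\frac{6\,b_*^2(1-\ln b_*)}{\sqrt{2\pi}}+o(1)\Bigr)\frac{n!}{n^{3/2}}.\]
\end{lemma}

\begin{proof}
If $w(n)=n$, apply Proposition~\ref{prop:upper} in $S_{n-1}$. Otherwise the last layer occupies positions $a+1,\ldots,n$ with $a\le n-2$, and $Z(w)=[a]$. Fix a small $\varepsilon>0$ and put $b=b_*+\varepsilon$. By Lemma~\ref{lemma:dichotomy}, we may assume $a\ge a_0:=\lfloor(1-b)n\rfloor$.

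We have $D_{a+1}=\emptyset$ and $D_{a+2}=\{a+1\}$. So $W(\{i,i'\})\ge3$ for distinct $i,i'\le a$. By (\ref{eqn:first}) and Lemma~\ref{lemma:necessary}(I), a vector in $\supp\mathfrak S_w$ has $\pi_i\ge1$ for all $i\le a_0$, with equality at most once. These vectors form a union of large boxes of total size
\[n!\prod_{i\le a_0}\frac{n-i-1}{n-i+1}\cdot\Bigl(1+\sum_{i\le a_0}\frac1{n-i-1}\Bigr)=\bigl(b^2(1-\ln b)+o(1)\bigr)\,n!.\]
Apply Lemma~\ref{lemma:llt} to each box and let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}: Lower Bounds}
\label{section:lower}

We first prove the calculus inequality that controls (\ref{eqn:first}) at scale $n^2$. Put $\lambda(t)=-\ln(1-t)$, and let
\[\lambda_1(t)=\int_0^t\frac{t-s}{1-s}\,ds,\qquad\lambda_2(t)=\int_0^t\frac{(t-s)^2}{2(1-s)}\,ds.\]
Then $\lambda_2'=\lambda_1$ and $\lambda_1'=\lambda$. Explicitly,
\begin{equation}
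\label{eqn:lambda}
\lambda_1(1-k)=1-k+k\ln k,\qquad\lambda_2(1-k)=\tfrac14-k+\tfrac34k^2-\tfrac12k^2\ln k.
\end{equation}
Given $b$, put $A=1-b$ and define $x_0$ by
\begin{equation}
\label{eqn:x0}
x_0\lambda_1(A)+\lambda_2(A)+\tfrac12b^2=\tfrac14.
\end{equation}
At $b=b_*$ we have $\lambda_1(A)\approx0.05150$, $\lambda_2(A)\approx0.00505$ and $x_0\approx0.0433$. From now on, fix $b\in(0.695,b_*)$ close enough to $b_*$ that $0.04<x_0<0.05$. Implied constants may depend on $b$. Define
\[f(s):=\frac{x_0}{1-s}+\lambda(s)\qquad(0\le s\le A).\]
Then $0.04<f<0.45$, and $\int_0^A(A-s)f(s)\,ds+b^2/2=1/4$ by (\ref{eqn:x0}).

\begin{lemma}
\label{lemma:calculus}
Divide $[0,A]$ into finitely many intervals, and let $\bar s$ be the right endpoint of the one containing $s$. Let $x\in[0,b]$. Put $V(s)=x+\bar s-s$ for $s\le A$ and $V(s)=(A+x-s)_+$ for $s>A$, and let
\[\Phi:=\frac{x^2}2+\int_0^A(\bar s-s)f(s)\,ds-\int_0^1\frac{V(s)^2}{2(1-s)}\,ds.\]
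\begin{enumerate}[label=(\Roman*)]
\item If $x\le x_0$, then $\Phi\ge x^2/4$.
\item If $x\ge x_0$, then $\Phi\ge(b_*-b)(b-x)+(x-x_0)\int_0^A(A-\bar s)\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an interval $[p,q]$ of the division, integration by parts gives
\[\int_p^q\Bigl((q-s)\lambda(s)-\frac{(q-s)^2}{2(1-s)}\Bigr)ds=\frac{\lambda(p)(q-p)^2}2\ge0.\]
Expanding $V^2$, we obtain $\Phi\ge B(x)-(x-x_0)J$, where
\[J=\int_0^A\frac{\bar s-s}{1-s}\,ds,\qquad
B(x)=\frac{1-\lambda(A)}2\,x^2-\int_A^{A+x}\frac{(A+x-s)^2}{2(1-s)}\,ds.\]

\noindent(I) Here $\Phi\ge B(x)$. Since $\lambda(A)<0.37$ and $x<0.05$,
\[B(x)\ge0.315\,x^2-\frac{x^3}{6(b-x)}\ge\frac{x^2}4.\]

\noindent(II) Splitting the integral $\lambda_2(A+x)$ at $A$ shows that
\[B(x)=\tfrac12x^2-\lambda_2(A+x)+x\lambda_1(A)+\lambda_2(A).\]
Put $k=b-x$, so that $A+x=1-k$. By (\ref{eqn:x0}) and (\ref{eqn:lambda}),
\begin{align*}
B(x)-(x-x_0)\lambda_1(A)&=\tfrac12(x^2-b^2)+\tfrac14-\lambda_2(1-k)\\
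&=k\bigl(1-\tfrac14k+\tfrac12k\ln k-b\bigr).
\end{align*}
The function $1-k/4+(k/2)\ln k$ has its minimum at $k=1/\sqrt e$, where it equals $b_*$. So the last expression is at least $(b_*-b)k$. Finally,
\[\lambda_1(A)-J=\int_0^A\frac{A-\bar s}{1-s}\,ds\ge\int_0^A(A-\bar s)\,ds.\qedhere\]
\end{proof}

Next we construct the permutations. Set
\[L=\lfloor n^{1/10}\rfloor,\quad K=\lfloor n^{1/5}\rfloor,\quad m=\lfloor An/L\rfloor,\quad a=K+mL,\quad\delta=1/500.\]
Cut the positions $K+1,\ldots,a$ into $m$ consecutive {\bf runs} of length $L$. In the $r$th run, call the first position {\bf tall}, the next $p_r$ positions {\bf middle}, and the remaining ones {\bf low}. The positions after $a$ are also tall. Write $T$ and $M$ for the sets of tall and middle positions. Assign the values of $w$, from smallest to largest, in four groups.
\begin{itemize}
\item The first $K$ positions receive $1,\ldots,K-u-1,\ K-u+1,\ldots,K,\ K-u$, for some $0\le u\le L-2$.
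\item The low positions come next. Their values decrease within each run and increase from one run to the next.
\item The middle positions come next, with decreasing values.
\item The tall positions come last, with decreasing values.
\end{itemize}
We take $|p_r-Lf(rL/n)|\le C_0+1$, where the integer constant $C_0$ is chosen in the next proof, and call the resulting permutations {\bf admissible}. Each run is decreasing, and each tall entry exceeds all later entries. Moreover,
\begin{equation}
\label{eqn:columns}
D_j=T\cap[j-1]\ \text{ if } j\in T,\qquad D_j\supseteq M\cap[j-1]\ \text{ if }j\notin T.
\end{equation}

\begin{lemma}
\label{lemma:admissible}
For a suitable $C_0$ and all large $n$, every integer $\ell$ with $|\ell-n^2/4|\le n^2/L$ is the length of an admissible permutation. Every admissible $w$ has the following properties.
\begin{enumerate}[label=(\Roman*)]
\item $\#(M\cap[t])=n\int_0^{At/a}f+O(n/L)$ for $t\le a$.
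\item $\#(M\cap I)\ge\#I/30-K$ for every interval $I\subseteq[a]$.
\item Let $t<j$. Then $r_w(t,w(j))\ge\min(t,a)/2$. If $t\le\delta n$, then $r_w(t,w(j))\ge9t/10$. If $t\le K/2$, then $r_w(t,w(j))=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (I) is a Riemann sum estimate. For (II), the interval $I$ contains at least $(\#I-K)/L-2$ full runs, and $p_r\ge L/30$.

For (III), note that $D_j$ is disjoint from $[1,K/2]$ and has fewer than $L$ elements outside $T\cup M$. When $t>K/2$ we have $L=o(t)$. Now use (\ref{eqn:room}), together with $f<0.45$ on $[0,A]$ and $f<0.06$ on $[0,2\delta]$. For $t>a$, use that $r_w$ increases with $t$.

It remains to consider lengths. Start with $p_r=\lfloor Lf(rL/n)\rfloor$ and $u=0$. Then $\#D_j=j-a+O(n/L)$ for $j>a$, and $\#D_j=\#(M\cap[j-1])+O(n/L)$ for all but $m$ of the columns $j\le a$. So the length is
\[n^2\Bigl(\int_0^A(A-s)f(s)\,ds+\frac{b^2}2\Bigr)+O(n^2/L)=\frac{n^2}4+O(n^2/L).\]
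Increasing $p_r$ by one creates an inversion with each non-tall position in a later run, and changes no other inversion. So it adds $(L-1)(m-r)$ to the length. Changing each $p_r$ by at most $C_0$ therefore adds any desired multiple of $L-1$ of absolute value at most $C_0(L-1)\binom m2\sim C_0A^2n^2/(2L)$. The parameter $u$ adds any integer from $0$ to $L-2$. Thus a large constant $C_0$ suffices.
\end{proof}

Part (III) says that every box has ample room to rise. We now describe the vectors that the boxes will reach. Let
\[\Omega:=\{\alpha\in\mathcal B_n:\pi_i\ge1\text{ for all }i\le a\}.\]
This is a large box, and $\#\Omega=n!\,(n-a)/n\sim b\cdot n!$.

\begin{lemma}
\label{lemma:typical}
There are a constant $\varepsilon>0$ and a sequence $\varepsilon_n\to0$ such that a proportion $1-o(1)$ of the vectors $\alpha\in\Omega$ have all of the following properties.
\begin{enumerate}[label=(T\arabic*)]
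\item For every integer sequence $v$ with $0\le v_i\le n-i$ and $\sum_i|v_{i+1}-v_i|\le4n$,
\[\sum_i(v_i-\pi_i)_+\le\sum_{i<n}\frac{v_i^2}{2(n-i)}+\varepsilon_nn^2.\]
\item At most $\delta n/4$ indices $i$ have $\alpha_i\le\varepsilon n$.
\item For $K/2\le t\le\delta n$, at least $0.7t$ indices $i\le t$ have $\alpha_i\ge n/4$.
\item For every integer $y\ge K$, at most $y/2$ indices $i\le0.32n$ have $\pi_i<y$.
\item For every interval $I\subseteq[a]$ with $K\le\#I\le\delta n$, at most $\#I/60$ indices $i\in I$ have $\pi_i<2\#I$.
\item The indices $i\le n/2$ with $\pi_i<120K$ all exceed $K$, and any two of them differ by more than $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For uniform $\alpha\in\Omega$ the entries are independent, and $\mathbb P(\pi_i<y)\le y/(n-i)$ for $i<n$ and integers $y\ge0$.

For a fixed $v$ in (T1), we have $\mathbb E(v_i-\pi_i)_+=v_i^2/(2(n-i))+O(1)$, and the sum has variance $O(n^3)$. Both sums in (T1) are $1$-Lipschitz in $v$ for the $\ell^1$-norm. For each $\eta>0$, the allowed sequences can be covered by $O_\eta(1)$ sets of $\ell^1$-diameter $\eta n^2$: cut $[n]$ into $O(1/\eta)$ equal parts and record the average of $v$ on each part to within a small multiple of $\eta n$. Apply Chebyshev's inequality to one sequence from each set, and let $\eta$ tend to $0$ slowly. This gives (T1).

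The count in (T2) has mean $(\varepsilon+\varepsilon\ln(1/\varepsilon)+o(1))n$ and variance at most $n$. So (T2) holds for small $\varepsilon$.

The counts in (T3), (T4) and (T5) have means at least $0.74t$, at most $0.39y$, and at most $0.008\,\#I$, respectively. By Chernoff's bound, each condition fails with probability at most $e^{-cK}$. There are $O(n^2)$ conditions to check.

Finally, (T6) fails with probability $O(K\cdot K/n)+O(nL\cdot(K/n)^2)=o(1)$.
\end{proof}

Call $\alpha\in\Omega$ {\bf typical} if it satisfies (T1)--(T6).

\begin{proposition}
\label{prop:reach}
The following holds for all large $n$. Let $w$ be admissible and let $\alpha$ be typical. Suppose $\gamma\in\mathbb Z_{\ge0}^n$ satisfies $|\gamma|=\ell(w)$ and is obtained from $\alpha$ by lowering entries in rows $i>n/2$ by at most $n^{7/4}$ in total. Then $\gamma\in\supp\mathfrak S_w$.
\end{proposition}

\begin{proof}
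In this proof, $\pi$ denotes the slack of $\gamma$. Properties (T1) and (T3)--(T6) pass from $\alpha$ to $\gamma$.

Suppose there are counterexamples for a sequence of $n$ tending to infinity. By Theorem~\ref{theorem:fms}, in each of them the maximum of $W(S)-\pi(S)$ is positive. Choose an inclusion-minimal set $S$ attaining this maximum, and let $U=[n]\setminus S$.

The quantity $\#(S\cap[j-1])-(j-1-a)$ is nonincreasing in $j$. So the columns $j>a$ for which it is positive form an interval $(a,E]$, where $a\le E\le n$. For $j>a$ we have $D_j\supseteq(a,j)$, and hence
\begin{equation}
\label{eqn:last}
Y_j(S)\le\bigl(\#(S\cap[j-1])-(j-1-a)\bigr)_+ .
\end{equation}

\begin{claim}
\label{claim:cases}
After passing to a subsequence, either $E-a=o(n)$ or $\#U\le\delta n/2$.
\end{claim}

\begin{proof}
Put $X(t)=\#(S\cap[t])-\#(M\cap[t])$. For $j\le a$, let $t_j$ be the largest point of $[0,j-1]$ at which $X$ is smallest. By (\ref{eqn:columns}), if $j\le a$ is not tall, then
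\[Y_j(S)\le X(j-1)-X(t_j)=\#(S\cap(t_j,j))-\#(M\cap(t_j,j)).\]
The right side is nonnegative for every $j\le a$. The $m$ tall columns $j\le a$ contribute $o(n^2)$ to $W(S)$.

Since $t_{j+1}\in\{t_j,j\}$, the set $[a]$ splits into intervals $(t,t']$ on which $t_j=t$. For $i\in(t,t']$ write $\bar\imath=t'$. Row $i$ lies in $(t_j,j)$ for exactly $\bar\imath-i$ columns $j\le a$. Define
\[v_i=E-a+\bar\imath-i\quad(i\le a),\qquad v_i=(E-i)_+\quad(i>a).\]
Adding the bounds above to (\ref{eqn:last}) gives
\[W(S)\le v(S)-\sum_{h\in M}(\bar h-h)-\binom{E-a}2+o(n^2).\]
Since $\pi(S)<W(S)$, it follows that
\begin{equation}
\label{eqn:macro}
\binom{E-a}2+\sum_{h\in M}(\bar h-h)-\sum_i(v_i-\pi_i)_++\sum_{i\in U}(v_i-\pi_i)_+\le o(n^2).
\end{equation}

Rescale the intervals $(t,t']$ by $A/a$ to obtain a division of $[0,A]$, and put $x=b(E-a)/(n-a)$. Let $V$ and $\Phi$ be as in Lemma~\ref{lemma:calculus}. The sequence $v$ satisfies the hypotheses of (T1), so
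\[\sum_i(v_i-\pi_i)_+\le n^2\int_0^1\frac{V(s)^2}{2(1-s)}\,ds+o(n^2).\]
The sequence $\bar\imath-i$ has total variation at most $2a$. By Lemma~\ref{lemma:admissible}(I) and summation by parts,
\[\sum_{h\in M}(\bar h-h)=n^2\int_0^A(\bar s-s)f(s)\,ds+o(n^2).\]
Thus (\ref{eqn:macro}) gives
\[\Phi+n^{-2}\sum_{i\in U}(v_i-\pi_i)_+\le o(1).\]

Pass to a subsequence on which $x$ converges. By Lemma~\ref{lemma:calculus}, the limit is $0$ or $b$. If it is $0$, then $E-a=o(n)$. If it is $b$, the same lemma gives $\int_0^A(A-\bar s)\,ds=o(1)$, so that $\sum_i(n-i-v_i)=o(n^2)$. It also gives $\Phi\ge0$, so that $\sum_{i\in U}(v_i-\pi_i)_+=o(n^2)$. Hence
\[\gamma(U)=\sum_{i\in U}(n-i-\pi_i)\le\sum_i(n-i-v_i)+\sum_{i\in U}(v_i-\pi_i)_+=o(n^2).\]
Then $\alpha(U)=o(n^2)$ as well, and (T2) yields $\#U\le\delta n/4+o(n)$.
\end{proof}

\noindent\emph{Case 1: $\#U\le\delta n/2$.} Inequality (\ref{eqn:second}) fails for $\gamma$, so its right side is positive. Let $t$ be the largest integer such that $\#(U\cap[t])>r_w(t,w(j))$ for some $j>t$. By Lemma~\ref{lemma:admissible}(III), we have $t>K/2$ and $\min(t,a)/2<\delta n/2$. So $t<\delta n$, and therefore $\#(U\cap[t])>9t/10$.

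By the same lemma and the maximality of $t$, each term on the right of (\ref{eqn:second}) is at most $t/10$. So the right side is at most $nt/10$. By (T3), however, at least $0.6t$ elements of $U\cap[t]$ have $\gamma_i\ge n/4$. Thus $\gamma(U)\ge0.15\,nt$, and (\ref{eqn:second}) holds after all. This is a contradiction.

\medskip
\noindent\emph{Case 2: $E-a=o(n)$.} For each $j$, choose an interval $I_j=(t,j)$ attaining the maximum in (\ref{eqn:Y}), with $I_j=\emptyset$ if $Y_j(S)=0$. If $I_j\ne\emptyset$, then
\begin{equation}
\label{eqn:excess}
\#(S\cap I_j)>\#(D_j\cap I_j).
\end{equation}
By the minimality of $S$, every $i\in S$ satisfies
\begin{equation}
\label{eqn:core}
\pi_i<W(S)-W(S\setminus\{i\})\le\#\{j:i\in I_j\}.
\end{equation}
By (\ref{eqn:last}), $I_j=\emptyset$ for $j>E$. So $S\subseteq[E]\subseteq[1,0.32n]$. The definition of $E$, applied to $j=E+1$, now gives $\#S\le E-a=o(n)$.

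We bound the right side of (\ref{eqn:core}). If $j$ is the last tall column with $i\in I_j$, then (\ref{eqn:columns}) and (\ref{eqn:excess}) show that $(i,j]$ contains at most $\#S$ tall positions. So at most $\#S$ tall columns are counted. Let $R$ be the maximum of $K$ and the numbers $\#I_j$ with $j\notin T$. At most $R$ non-tall columns are counted. Hence $\pi_i<R+\#S$ for all $i\in S$. By (T4), $\#S\le(R+\#S)/2$, and so
\[\pi_i<2R\qquad\text{for all }i\in S.\]

Suppose $R>K$, say $R=\#I_j$ with $j\notin T$. By (\ref{eqn:columns}), (\ref{eqn:excess}) and Lemma~\ref{lemma:admissible}(II),
\[\#(S\cap I_j)>R/30-K.\]
In particular $R=o(n)$, so (T5) gives $\#(S\cap I_j)\le R/60$. Thus $R<60K$, which also holds if $R=K$. Now (T6) shows that the elements of $S$ exceed $K$ and differ pairwise by more than $L$.

For non-tall $i\in S$, let $i^+$ be the next tall position. The positions $i^+$ are distinct and do not belong to $S$. Fix a column $j$, and match each $i\in S\cap[j-1]$ with a box of $D_j$ in row $i$ or below, as follows.
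\begin{itemize}
\item If $i$ is tall, or if $j<i^+$, then $i\in D_j$, and we use the box in row $i$.
\item If $i$ is not tall and $j>i^+$, then $i^+\in D_j$, and we use the box in row $i^+$.
\end{itemize}
Distinct rows receive distinct boxes, and row $i$ is left unmatched only when $j=i^+$. Therefore
\[W(S)\le\#(S\cap[a])\le\pi(S),\]
because $\pi_i\ge1$ for $i\le a$. This contradicts the choice of $S$.
\end{proof}

It remains to count.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The upper bounds are Proposition~\ref{prop:upper}. For the lower bounds, note that $|\alpha|$ has mean $n^2/4+O(n)$ on $\Omega$.

Fix $\eta>0$, and let $\xi$ be a standard normal variable. By Lemmas~\ref{lemma:llt} and~\ref{lemma:typical}, the number of typical $\alpha$ with $\bigl||\alpha|-n^2/4\bigr|\le\eta n^{3/2}$ is
\[\bigl(\mathbb P(|\xi|\le6\eta)+o(1)\bigr)\,b\cdot n!.\]
These vectors have at most $2\eta n^{3/2}+1$ different degrees. Let $\ell$ be the most frequent one, and use Lemma~\ref{lemma:admissible} to choose an admissible $w$ of length $\ell$. By Proposition~\ref{prop:reach} with $\gamma=\alpha$, every typical vector of degree $\ell$ lies in $\supp\mathfrak S_w$. Hence
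\[\liminf_{n\to\infty}\frac{n^{3/2}\beta(n)}{n!}\ge b\cdot\frac{\mathbb P(|\xi|\le6\eta)}{2\eta}.\]
Letting $\eta\to0$ and then $b\to b_*$ proves the formula for $\beta(n)$.

For $\widetilde\beta(n)$, choose an admissible $w$ of length $\lfloor n^2/4-n^{8/5}\rfloor$. By Lemma~\ref{lemma:typical} and Chebyshev's inequality, a proportion $1-o(1)$ of the vectors $\alpha\in\Omega$ are typical and satisfy
\[0\le|\alpha|-\ell(w)\le n^{7/4}\qquad\text{and}\qquad\sum_{i>n/2}\alpha_i\ge\frac{n^2}{20}.\]
Given such an $\alpha$, lower its entries in rows $i>n/2$ to obtain $\gamma\in\mathbb Z_{\ge0}^n$ of degree $\ell(w)$. By Proposition~\ref{prop:reach} and Theorem~\ref{theorem:pipes}, some pipe dream $\mathcal P$ has weight $\gamma$ and Demazure product $w$. Add elements to the rows $i>n/2$ to obtain a pipe dream $\mathcal P'$ of weight $\alpha$. This is possible since $\alpha_i\le n-i$.

The two pipe dreams agree in the first $a$ rows, and the letters in later rows only rearrange the positions after $a$. So the Demazure product of $\mathcal P'$ differs from $w$ only in those positions, and it is at least $w$ in Bruhat order. Since $w$ is already decreasing there, the product equals $w$. Thus $\alpha\in\supp\mathfrak G_w$, and
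\[\widetilde\beta(n)\ge(1-o(1))\,\#\Omega=(b-o(1))\,n!.\]
Letting $b\to b_*$ completes the proof.
\end{proof}

\end{document}
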